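# Collision, escape or synchronization: final motions of gravitating viscoelastic bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haus and Bambusi proved that a dissipative elastic satellite has an unbounded orbit, hits its planet, or approaches a synchronous orbit. They assumed well-posedness, precompactness, and a nondegeneracy condition that fails for spherical satellites. For large-strain Kelvin–Voigt materials with analytic stored energy, we remove the nondegeneracy condition, obtain a rate of convergence, replace "unbounded" by "tends to infinity", and treat any number of deformable bodies. If the energy contains an arbitrarily small strain-gradient term, we also prove the required existence and compactness. The resulting trichotomy then holds for all finite-energy admissible data.

## 1. Introduction

### Known results

Haus and Bambusi [8] study a three-dimensional elastic body with internal friction in the field of a point planet. They assume that:

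- **(H1)** the Cauchy problem is well posed, non-impacting solutions are global and nonsingular, and the bounded ones are precompact;
- **(H2)** angular momentum is conserved, and energy is dissipated whenever the strain changes;
- **(H3)** the relative equilibria with the given angular momentum are isolated modulo rotations.

They conclude that a solution is unbounded, impacts the planet, or is asymptotic to a synchronous orbit. They identify the assumed well-posedness as the main limitation of their theorem.

To my knowledge this remains the strongest global result for the continuum problem. For a spherical satellite, local stability of the synchronous resonance was proved in [2] for a planar, finite-dimensional, quadrupole model. That result leaves open whether the tidal bulge keeps moving through the body; see the last remark of [8]. Other work treats finite-dimensional tidal models [10, 14] or minimum-energy states of rigid bodies [13, 15]. Large-strain viscoelasticity with higher gradients has an existence theory [3, 9, 12], which does not address this asymptotic problem.

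### What is new

1. **(H3) is removed.** For analytic stored energies, bounded collision-free motions converge to a single synchronous orbit at an algebraic rate or faster.
2. **The existence and compactness in (H1) are proved** for strain-gradient materials, up to collision, with no smallness assumption.
3. **Unbounded motions escape.** A collision-free satellite cannot make larger and larger excursions while returning infinitely often.
4. **The results hold for $N$ deformable bodies**, with or without a point planet. This includes double synchronization of two deformable bodies.

The friction law here is more specific than (H2). It is the frame-indifferent Kelvin–Voigt law, which includes the Navier–Stokes-type friction that [8] has in mind. Self-contact counts as a collision, and for $N\ge2$ collisions are defined using circumscribed balls. Without the strain-gradient term I do not prove global regularity; in that case items 1, 3 and 4 hold under the regularity and ellipticity hypotheses of Theorem 2.

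The main new tool is an observability inequality (Proposition 5). Although friction acts only on the strain, the dissipation on a time interval controls all relative orbital and spin motion on that interval. This is a quantitative, many-body form of the rigidity argument in [8]. Its proof uses the compactness–uniqueness method of control theory. We then apply the Łojasiewicz–Simon method [4, 7, 11, 17].

## 2. Model and results

Let $\mathcal B=\mathcal B_1\cup\dots\cup\mathcal B_N\subset\mathbb R^3$, where the $\mathcal B_i$ are bounded connected open sets with smooth boundaries and disjoint closures. The density $\rho$ is measurable and lies between two positive constants. Write
$$m_i=\int_{\mathcal B_i}\rho,\qquad (u,v)=\int_{\mathcal B}\rho\,u\cdot v,\qquad \|u\|^2=(u,u),\qquad \hat\omega x=\omega\times x .$$

A point planet with gravitational parameter $\mu\ge0$ is fixed at the origin. The problem of [8] is $N=1$, $\mu>0$. If $\mu=0$, we assume throughout that $N\ge2$ and that the total centre of mass is at rest at the origin.

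For a configuration $y\in C^1=C^1(\overline{\mathcal B};\mathbb R^3)$ put
$$q_i=\frac1{m_i}\int_{\mathcal B_i}\rho y,\qquad \ell_i=\max_{\overline{\mathcal B}_i}|y-q_i|,\qquad r=\max_i|q_i| .$$
The *clearance* $\sigma(y)$ is the smallest of the following numbers:

- the infimum of $|y(x)-y(x')|/|x-x'|$ over distinct points of the same body;
- if $N=1$, the distance $\min|y|$ from the body to the planet;
- if $N\ge2$, the numbers $|q_i-q_j|-\ell_i-\ell_j$ for $i\ne j$, and also $|q_i|-\ell_i$ when $\mu>0$.

The admissible set $\mathcal A=\{y\in C^1:\det\nabla y>0,\ \sigma(y)>0\}$ is open and rotation invariant.

The stored energy $W(x,F)$ is smooth for $x\in\overline{\mathcal B}$, $\det F>0$, and satisfies $W(x,RF)=W(x,F)$ for $R\in SO(3)$. We call it *analytic* if every compact set of such $F$ has a complex neighbourhood $\mathcal O$ such that $W$ extends smoothly to $\overline{\mathcal B}\times\mathcal O$, holomorphically in $F$. With $G>0$ and $\kappa\ge0$, the potential energy is
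$$U(y)=U_0(y)+\frac\kappa2\int|\nabla^3y|^2,$$
$$U_0(y)=\int W(x,\nabla y)-\mu\int\frac{\rho}{|y|}-\frac G2\iint\frac{\rho(x)\rho(x')}{|y(x)-y(x')|}.$$
The case $\kappa=0$ is the classical elasticity of [8]. Let $X=H^3$ if $\kappa>0$ and $X=H^1$ if $\kappa=0$, with scalar product
$$\langle\phi,\psi\rangle_X=\langle\phi,\psi\rangle_{H^1}+\kappa\int\nabla^3\phi\cdot\nabla^3\psi .$$

Put $\mathsf C=\nabla y^T\nabla y$ and $e_y(v)=\nabla y^T\nabla v+\nabla v^T\nabla y$, so that $\dot{\mathsf C}=e_y(\dot y)$. Friction is described by
$$b(y;v,\phi)=\int\mathbb D(x,\mathsf C)\,e_y(v):e_y(\phi),$$
where $\mathbb D$ is smooth, symmetric, and positive definite on symmetric matrices.

A *solution* on $[0,T)$ is a map $y\in C([0,T);\mathcal A\cap X)$ with $\dot y\in C([0,T);L^2)\cap L^2_{\rm loc}([0,T);H^1)$ such that, in distributions,
$$\frac d{dt}(\dot y,\phi)+DU(y)\phi+b(y;\dot y,\phi)=0\qquad\text{for all }\phi\in X. \tag{1}$$
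This includes the traction-free boundary conditions. The energy and angular momentum are
$$E=\tfrac12\|\dot y\|^2+U(y),\qquad L=\int\rho\,y\times\dot y .$$
A *relative equilibrium* is a solution $e^{t\hat\omega}y_*$. For $N=1$ this is a synchronous orbit.

A global solution *escapes* if $r(t)\to\infty$. It *synchronizes* if $\int_0^\infty\|\dot{\mathsf C}\|_{L^2}\,dt<\infty$ and there are $\beta>0$ and one relative equilibrium $e^{t\hat\omega}y_*$, with angular momentum $L$, such that
$$\min_{\tau}\Big(\|y(t)-e^{\tau\hat\omega}y_*\|_X+\|\dot y(t)-\omega\times e^{\tau\hat\omega}y_*\|\Big)=O(t^{-\beta}). \tag{2}$$

**Theorem 1.** *Let $\kappa>0$, let $W$ be analytic, and suppose that for some $c,C>0$*
$$W(x,F)\ge c|F|^2+c(\det F)^{-6}-C. \tag{3}$$
*Every initial datum in $(\mathcal A\cap H^3)\times L^2$ has a unique maximal solution, on an interval $[0,T)$. Along it $\det\nabla y$ is bounded away from zero. Exactly one of the following occurs:*

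1. *collision: $\inf_{t<T}\sigma(y(t))=0$;*
2. *there is no collision, $T=\infty$, and the solution escapes;*
3. *there is no collision, $T=\infty$, and the solution synchronizes.*

An example is $W=|F^TF-I|^2+((\det F)^{-3}-1)^2$.

The next theorem includes $\kappa=0$. Call a global solution *regular* if $\inf_t\sigma(y(t))>0$ and $\{\nabla y(t)\}_{t\ge0}$ is precompact in $C^0$. Call a configuration $\bar y$ *elliptic* if it is of class $C^2$ and satisfies Gårding's inequality
$$\int\partial_F^2W(x,\nabla\bar y)[\nabla\phi,\nabla\phi]\ge c\|\phi\|_{H^1}^2-C\|\phi\|^2\qquad(\phi\in H^1). \tag{4}$$

**Theorem 2.** *Let $\kappa\ge0$ and let $y$ be a regular solution.*

**(a)** *Either $y$ escapes, or $(y,\dot y)$ is precompact in $(X\cap C^1)\times L^2$ and all its limit points as $t\to\infty$ are relative equilibria with angular momentum $L$.*

**(b)** *In the second case, suppose that $W$ is analytic. If $\kappa=0$, suppose also that the limit configurations are elliptic. Then $y$ synchronizes.*

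**(c)** *If $N=1$ and $y$ escapes, then $q_1/r\to n$ and $\dot q_1\to vn$ for a unit vector $n$ and some $v\ge0$. If $v=0$, then $r\sim(9\mu/2)^{1/3}t^{2/3}$.*

Part (a) needs neither analyticity nor well-posedness. Since the limit set is connected, (a) together with (H3) recovers the conclusion of [8].

Synchronization occurs on a nonempty open set of data, by a criterion of Hill type.

**Corollary 3.** *Let $N=1$, $m=m_1$, $\kappa>0$, and $W=W_0+\lambda|F^TF-I|^2$, where $W_0$ is as in Theorem 1 and $\lambda$ is sufficiently large. Let $E_0$ be the infimum of the internal energy $U+\mu\int\rho/|y|$. Let $\ell$ be the supremum of $\ell_1$ on $\{U\le E_0+1\}$. Both are finite, and every solution with*
$$E(0)<E_0,\qquad r(0)>2\ell,\qquad |L|^2>18\mu m^2\ell$$
*is global and synchronizes. Such initial data form a nonempty open set.*

**Example.** Consider a homogeneous isotropic ball. If $y_*$ gives a relative equilibrium, so does $y_*\circ R$ for every $R\in SO(3)$, with the same $L$. This family has three dimensions, while the rotations fixing $L\ne0$ have one. So (H3) fails whenever $L\neq0$ and a synchronous orbit exists. The results above still apply, and show that the tidal bulge comes to rest in the body.

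## 3. Preliminaries

Write $K(w)=-w/|w|^3$.

**Lemma 4.** *$U_0$ is smooth on $\mathcal A$. Locally uniformly in $y\in\mathcal A$,*
$$|DU_0(y)\phi|\le C\|\phi\|_{H^1},\qquad |D^2U_0(y)[\phi,\psi]|\le C\|\phi\|_{H^1}\|\psi\|_{H^1},$$
$$|D^3U_0(y)[h,\phi,\psi]|\le C\|h\|_{C^1}\|\phi\|_{H^1}\|\psi\|_{H^1}.$$
*The Hessian of the gravitational energy is bounded on $H^{1/2}\times H^{1/2}$. The gravitational acceleration*
$$y\mapsto\mu K(y)+G\int\rho(x')K\big(y(\cdot)-y(x')\big)\,dx'$$
*is analytic from $\mathcal A$ to $L^\infty$.*

*Proof.* Only the double integral needs comment. Locally in $\mathcal A$ we have $|y(x)-y(x')|\ge c|x-x'|$. So the $k$-th derivative of its integrand in directions $\phi_1,\dots,\phi_k$ is bounded by
$$C|x-x'|^{-1-k}\prod_l|\phi_l(x)-\phi_l(x')| .$$
The estimates follow from $|h(x)-h(x')|\le C\|h\|_{C^1}|x-x'|$ and
$$\iint\frac{|\phi(x)-\phi(x')|^2}{|x-x'|^{3}}\le C\|\phi\|_{H^{1/2}}^2 .$$
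Under complex perturbations of $y$ that are small in $C^1$, the kernel $K(y(x)-y(x'))$ is holomorphic in the perturbation. It is bounded by the integrable function $C|x-x'|^{-2}$. This gives analyticity. ∎

By mollification in time, these bounds justify the chain rule for $U_0$ and $DU_0$ along paths that are continuous in $\mathcal A$ and have derivative in $L^2(H^1)$.

**Korn's inequality.** Locally uniformly in $y\in\mathcal A$,
$$\|v\|_{H^1(\mathcal B_i)}\le C\Big(\|e_y(v)\|_{L^2(\mathcal B_i)}+\Big|\int_{\mathcal B_i}\rho v\Big|+\Big|\int_{\mathcal B_i}\rho\,y\times v\Big|\Big). \tag{5}$$
For fixed $y$, this is the usual Korn inequality [5] for $v\circ y^{-1}$ on the Lipschitz domain $y(\mathcal B_i)$. It persists under small $C^1$ changes of $y$, because the errors can be absorbed on the left.

**Balance laws.** By mollification, (1) extends to test functions $\phi\in L^2_{\rm loc}(X)\cap H^1_{\rm loc}(L^2)$:
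$$\frac d{dt}(\dot y,\phi)=(\dot y,\dot\phi)-DU(y)\phi-b(y;\dot y,\phi). \tag{6}$$
Taking $\phi=a\times y$ with $a\in\mathbb R^3$ shows that $L$ is constant.

Next mollify (1) in time and test with the mollified velocity, which belongs to $X$. Since $DU_0(y)+b(y;\dot y,\cdot)\in L^2_{\rm loc}((H^1)^*)$, we may pass to the limit. This gives
$$E(s)-E(t)=\int_s^t d^2,\qquad d:=b(y;\dot y,\dot y)^{1/2}. \tag{7}$$

**The amended potential** (cf. [16]). Define $\mathbb I(y)a=\int\rho\,y\times(a\times y)$, and let $\mathbb I_i$ be the same integral over $\mathcal B_i$. For fixed $L$ put
$$\omega(y)=\mathbb I(y)^{-1}L,\qquad \mathcal F(y)=U(y)+\tfrac12L\cdot\omega(y).$$
The field $\omega(y)\times y$ is the orthogonal projection of $\dot y$ onto $\{a\times y:a\in\mathbb R^3\}$. Therefore
$$E=\mathcal F(y)+\tfrac12\|\dot y-\omega(y)\times y\|^2. \tag{8}$$
Differentiation gives
$$D\mathcal F(y)\phi=DU(y)\phi-(\omega(y)\times y,\ \omega(y)\times\phi). \tag{9}$$
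If $D\mathcal F(y_*)=0$ and $\omega=\omega(y_*)$, then (9) says that $e^{t\hat\omega}y_*$ is a solution with angular momentum $L$. Conservation of $L$ gives $\omega\times L=0$. Note also that $\mathcal F$ is invariant under rotations fixing $L$.

**A virial identity.** Let $f_i$ be the total gravitational force on body $i$. Then
$$-\sum_iq_i\cdot f_i=\mu\sum_i\int_{\mathcal B_i}\rho\,\frac{q_i\cdot y}{|y|^3}+G\sum_{i<j}\int_{\mathcal B_i}\!\int_{\mathcal B_j}\rho(x)\rho(x')\frac{(q_i-q_j)\cdot(y(x)-y(x'))}{|y(x)-y(x')|^3}. \tag{10}$$
If $N\ge2$, every integrand is positive on $\mathcal A$. In particular the $f_i$ cannot all vanish.

**Conventions for Sections 4–6.** Fix a regular solution. Then $U_0(y(t))$ is bounded. By (7), the quantities $\|\dot y\|$ and $\kappa\|\nabla^3y\|_{L^2}^2$ are bounded, and $E(t)$ decreases to a finite limit $E_\infty$. The radii $\ell_i$ are bounded by a constant $\ell$, the function $r(t)$ is Lipschitz, and $d$ is comparable to $\|\dot{\mathsf C}\|_{L^2}$.

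Given $r_0$, the $C^1$ closure $\mathcal K$ of
$$\{Ry(t):R\in SO(3),\ r(t)\le r_0\}$$
is a compact subset of $\mathcal A$. On a compact subset of $C^1$, closeness in $H^1$ implies closeness in $C^1$. Constants below may depend on the solution and on $r_0$, but not on time. For a unit time interval $J$ put
$$\Delta_J=\Big(\int_Jd^2\Big)^{1/2}.$$

## 4. Dissipation controls all relative motion

### 4.1 Moving frames

We attach to each body its Tisserand frame. Define $\omega_i(t)$ and $R_i(t)\in SO(3)$ by
$$\mathbb I_i(y-q_i)\,\omega_i=\int_{\mathcal B_i}\rho\,(y-q_i)\times\dot y,\qquad \dot R_i=\hat\omega_iR_i,\qquad R_i(0)=I .$$
The *shape* is $\xi=R_i^T(y-q_i)$ on $\mathcal B_i$. The field $R_i\dot\xi=\dot y-\dot q_i-\omega_i\times(y-q_i)$ has zero linear and angular momentum on $\mathcal B_i$, and it has the same strain rate as $\dot y$. By (5),
$$\|\dot\xi\|_{H^1}\le Cd. \tag{11}$$

Collect the remaining variables in the finite-dimensional vector $z=(Y_i,P_i,S_i,Q_{ij})_{i,j}$, where
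$$Y_i=R_i^Tq_i,\quad P_i=R_i^T\dot q_i,\quad \Omega_i=R_i^T\omega_i,\quad S_i=\mathbb I_i(\xi)\Omega_i,\quad Q_{ij}=R_i^TR_j .$$
In frame $i$, the field of the planet and the other bodies is
$$g_i(w)=\mu K(w+Y_i)+G\sum_{j\ne i}\int_{\mathcal B_j}\rho(x')\,K\big(w+Y_i-Q_{ij}(Y_j+\xi(x'))\big)\,dx' .$$
Put $A_i=m_i^{-1}\int_{\mathcal B_i}\rho\,g_i(\xi)$. Testing (6) with infinitesimal rigid motions of body $i$, and using the definitions, gives
$$\begin{aligned}\dot Y_i&=P_i-\Omega_i\times Y_i,& \dot S_i&=\int_{\mathcal B_i}\rho\,\xi\times g_i(\xi)-\Omega_i\times S_i,\\ \dot P_i&=A_i-\Omega_i\times P_i,& \dot Q_{ij}&=Q_{ij}\hat\Omega_j-\hat\Omega_iQ_{ij}.\end{aligned} \tag{12}$$

We write this as $\dot z=V(z,\xi)$, regarding $\Omega_i=\mathbb I_i(\xi)^{-1}S_i$ as a function of $(z,\xi)$. While $r\le r_0$, the vector $z$ is bounded and the arguments of $K$ stay away from zero. Thus $V$ is smooth in $z$, and depends on $\xi$ only through integrals of smooth functions. By (11),
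$$\ddot z=D_zV(z,\xi)\dot z+O(d). \tag{13}$$

### 4.2 The observability inequality

**Proposition 5.** *On every unit interval $J$ on which $r\le r_0$,*
$$\max_J|\dot z|\le C\Delta_J .$$

*Proof.* **Step 1: what the deformation detects.** Let $\alpha_i(z,\xi)$ be $\mathbb I_i(\xi)^{-1}$ applied to the right side of the equation for $\dot S_i$. Then $\dot\Omega_i=\alpha_i+O(d)$. On $\mathcal B_i$ define
$$H_i(z,\xi)=A_i+\alpha_i\times\xi+\hat\Omega_i^2\xi-g_i(\xi).$$

Let $U_i$ be the elastic, strain-gradient and self-gravitational energy of body $i$. It is invariant under rigid motions. Fix $\psi\in C_c^\infty(\mathcal B_i;\mathbb R^3)$ and test (6) with $R_i\psi$. Using $R_i^T\dot y=P_i+\Omega_i\times\xi+\dot\xi$, we obtain
$$(H_i,\psi)+\frac d{dt}(\dot\xi,\psi)+DU_i(\xi)\psi=O(d). \tag{14}$$
The right side collects the viscous term, the Coriolis term $2(\Omega_i\times\dot\xi,\psi)$, and the error from replacing $\dot\Omega_i$ by $\alpha_i$.

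Lemma 4 and (11) give $\frac d{dt}DU_i(\xi)\psi=O(d)$. In the term containing $\kappa$, we first move all derivatives onto $\psi$. Likewise
$$\frac d{dt}(H_i,\psi)=(D_zH_i\,\dot z,\psi)+O(d).$$
Multiply (14) by $\dot\chi$, where $\chi$ is smooth and compactly supported in the interior of $J$, and integrate by parts. The result is
$$\Big|\int_J\chi\,(D_zH_i\,\dot z,\psi)\,dt\Big|\le C_\psi\|\chi\|_{C^2}\Delta_J. \tag{15}$$

**Step 2: a linearized limit.** Suppose the proposition fails. Then there are intervals $J_n$ with $\nu_n:=\max_{J_n}|\dot z|>n\Delta_{J_n}$. The $\nu_n$ are bounded, so $\Delta_{J_n}\to0$.

Translate each $J_n$ to $[0,1]$, write $z_n,\xi_n$ for the translates, and put $p_n=\dot z_n/\nu_n$. By (13), $p_n$ is bounded in $H^1(0,1)$. Along a subsequence, $\nu_n\to\nu\ge0$, and $z_n$, $p_n$ and the frames converge uniformly. By (11), we may also assume that $\xi_n(t)$ converges in $C^1$, uniformly in $t$, to a shape independent of $t$.

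For the rest of this proof, $z,p,R_i,\xi$ denote these limits. They satisfy
$$\dot z=V(z,\xi)=\nu p,\qquad \dot p=D_zV(z,\xi)p,\qquad \max|p|=1. \tag{16}$$
The limiting configurations $R_i(Y_i+\xi)$ belong to $\mathcal K$, and their barycentres $q_i=R_iY_i$ obey $m_i\ddot q_i=f_i$. Hence, by (10):

$(*)$ If $N\ge2$, the limiting barycentres are not all constant.

For a function $\Phi(z,\xi)$ write $\delta\Phi=D_z\Phi(z,\xi)p$. We use two rules.

- **(R1)** If $\delta\Phi\equiv0$, then $\Phi$ is constant along the limit. Indeed, $\dot\Phi=\nu\,\delta\Phi$.
- **(R2)** If a polynomial $\Phi(z)$ vanishes along the original solution, then $\delta\Phi\equiv0$. Indeed, $D\Phi(z_n)p_n=0$.

Dividing (15) by $\nu_n$ and passing to the limit gives $\delta H_i=0$. That is, for every $t\in[0,1]$,
$$\delta g_i(w)=\delta A_i+\delta\alpha_i\times w+\delta(\hat\Omega_i^2)w\qquad\text{on the open set }\xi(\mathcal B_i). \tag{17}$$
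We show that this forces $p=0$, contradicting (16).

**Step 3: positions.** The field $\delta g_i$ is a sum with one term for each other body, and one for the planet if $\mu>0$. Each term tends to zero at infinity. It is harmonic outside the circumscribed ball of its body, or outside the position of the planet. These exceptional sets are pairwise disjoint and do not meet $\xi(\mathcal B_i)$. Their union has connected complement.

By analytic continuation, (17) holds on that complement. Decay at infinity makes both sides vanish. Taking the symmetric part of the linear map on the right gives
$$\delta(\hat\Omega_i^2)=0. \tag{18}$$

Each term of $\delta g_i$ now equals minus the sum of the others. It therefore extends harmonically across its own exceptional set, and vanishes by Liouville's theorem.

The planet's term is $\mu\nabla K(w+Y_i)\delta Y_i$. Since $\int_{\mathcal B_j}\rho\xi=0$, the term of body $j$ is
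$$Gm_j\nabla K(w)\,\delta(Y_i-Q_{ij}Y_j)+O(|w|^{-4})\qquad(|w|\to\infty).$$
The matrix $|w|^3\nabla K(w)$ has eigenvalues $2,-1,-1$. Hence $\delta(Q_{ij}Y_j)=\delta Y_i$ for all $j$, the case $j=i$ being trivial. If $\mu>0$, we also get $\delta Y_i=0$. If $\mu=0$, the same follows from (R2) applied to $\sum_jm_jQ_{ij}Y_j=0$. In both cases,
$$\delta Y_i=0,\qquad \delta(Q_{ij}Y_j)=0\qquad\text{for all }i,j. \tag{19}$$
By (R1), all the vectors $R_i^Tq_j=Q_{ij}Y_j$ are constant. The linearization of the equation for $Y_i$ in (12) gives
$$\delta P_i=\delta\Omega_i\times Y_i. \tag{20}$$

**Step 4: spins.** Recall that $\hat\Omega^2=\Omega\Omega^T-|\Omega|^2I$. The trace of (18) gives $\Omega_i\cdot\delta\Omega_i=0$, so $|\Omega_i|$ is constant by (R1). Applying (18) to $\Omega_i$ then gives $|\Omega_i|^2\delta\Omega_i=0$. Thus $\delta\Omega_i=0$ unless $\Omega_i\equiv0$.

Suppose that $\Omega_i\equiv0$. If $N\ge2$, then $R_i$ is constant, and hence so are all the $q_j$. This contradicts $(*)$.

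If $N=1$, drop the index. Since $Y$ is constant, (12) gives $P=0$; also $S=0$. Therefore $|L|=|S+mY\times P|=0$, and $S+mY\times P$ vanishes along the original solution. By (R2), (19) and (20),
$$\mathbb I(\xi)\delta\Omega+mY\times(\delta\Omega\times Y)=0 .$$
The scalar product with $\delta\Omega$ shows that $\delta\Omega=0$ in this case too.

So $\delta\Omega_i=\delta S_i=\delta P_i=0$ for all $i$. If $N=1$, this already gives $p=0$.

**Step 5: relative orientations.** Let $N\ge2$ and put $\Theta=R_i\,\delta Q_{ij}\,R_j^T$. Rule (R2), applied to $Q_{ij}Q_{ij}^T=I$, shows that $\Theta$ is skew. Since $\delta\Omega_i=\delta\Omega_j=0$, the linearization of (12) gives
$$\frac d{dt}\delta Q_{ij}=\delta Q_{ij}\hat\Omega_j-\hat\Omega_i\,\delta Q_{ij}.$$
Together with $\dot R_k=R_k\hat\Omega_k$, this shows that $\Theta$ is constant.

Apply (R2) to $Q_{ij}(Q_{jk}Y_k)=Q_{ik}Y_k$ and use (19). We obtain $\Theta q_k=0$ for every $k$. If $\Theta\ne0$, all the $q_k(t)$ lie on the fixed line $\ker\Theta$. Their lengths $|Y_k|$ are constant, so they are all constant, contradicting $(*)$. Hence $\delta Q_{ij}=0$, and $p=0$. ∎

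### 4.3 Control of the amended potential

Return to the original solution. We view the whole system from the frame of the first body. Put
$$R=R_1,\qquad \Omega=\Omega_1,\qquad u=R^Ty,\qquad \Lambda=R^TL,\qquad \varepsilon=|\dot z|+d .$$
We have $u=Q_{1j}(Y_j+\xi)$ on $\mathcal B_j$, and $\Lambda=\sum_jQ_{1j}(S_j+m_jY_j\times P_j)$. So (11) and Proposition 5 give
$$\|\dot u\|_{H^1}+|\dot\Omega|+|\dot\Lambda|\le C\varepsilon,\qquad \|\varepsilon\|_{L^2(J)}\le C\Delta_J. \tag{21}$$
Since $R\dot u=\dot y-\omega_1\times y$, the projection property of $\omega(y)\times y$ gives
$$\|\dot u\|^2=\|\dot y-\omega(y)\times y\|^2+\|(\omega(y)-\omega_1)\times y\|^2 .$$
By (8), it follows that
$$0\le E-\mathcal F(y)\le C\varepsilon^2,\qquad |\omega(y)-\omega_1|\le C\varepsilon. \tag{22}$$

**Proposition 6.** *Every unit interval $J$ on which $r\le r_0$ contains a time $s$ with*
$$\|D\mathcal F(y(s))\|_{X^*}\le C\Delta_J,\qquad 0\le E(s)-\mathcal F(y(s))\le C\Delta_J^2 .$$

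*Proof.* Define $\phi(t)\in X$ by
$$\langle\phi,\psi\rangle_X=DU(u)\psi-(\Omega\times u,\Omega\times\psi)\qquad(\psi\in X).$$
By (9) and (22), $\|D\mathcal F(y)\|_{X^*}\le\|\phi\|_X+C\varepsilon$. Moreover,
$$\langle\phi-u,\psi\rangle_X=DU_0(u)\psi-\langle u,\psi\rangle_{H^1}-(\Omega\times u,\Omega\times\psi).$$
By Lemma 4 and (21), the time derivative of the right side is at most $C\varepsilon\|\psi\|_X$ in absolute value. Hence $\|\dot\phi\|\le C\varepsilon$.

For time-dependent $\psi$, testing (6) with $R\psi$ gives
$$\frac d{dt}(\dot u,\psi)=(\dot u,\dot\psi)-(2\Omega\times\dot u+\dot\Omega\times u,\psi)-\langle\phi,\psi\rangle_X-b(y;\dot y,R\psi).$$
Take $\psi=\chi^2\phi$, where $\chi$ is a translate of a fixed cutoff, supported inside $J$ and equal to $1$ on its middle third. Integration yields
$$\int_J\chi^2\|\phi\|_X^2\le C\int_J\varepsilon^2+C\int_J\varepsilon\,|\chi|\,\|\phi\|_X .$$
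By Young's inequality and (21), the integral of $\|\phi\|_X^2+\varepsilon^2$ over the middle third is at most $C\Delta_J^2$. Choose $s$ where this integrand does not exceed its mean, and use (22). ∎

## 5. Proof of Theorem 2(a) and (c)

Let $\bar y\in\mathcal K\cap X$ be a critical point of $\mathcal F$ with $\mathcal F(\bar y)=E_\infty$. Suppose that $y(t)\in\mathcal K$ is close to $\bar y$ in $H^1$, and hence in $C^1$. Taylor's formula and Lemma 4 give
$$\mathcal F(y)-E_\infty=\frac\kappa2\|\nabla^3(y-\bar y)\|_{L^2}^2+O(\|y-\bar y\|_{H^1}^2).$$
Combining this with (8),
$$\|y(t)-\bar y\|_X^2+\|\dot y(t)-\omega(\bar y)\times\bar y\|^2\le C\big(E(t)-E_\infty+\|y(t)-\bar y\|_{H^1}^2\big). \tag{23}$$

**Lemma 7.** *If $t_n\to\infty$ and $r(t_n)$ is bounded, then a subsequence of $(y(t_n),\dot y(t_n))$ converges in $(X\cap C^1)\times L^2$ to $(\bar y,\omega(\bar y)\times\bar y)$, where $\bar y\in\mathcal A$, $D\mathcal F(\bar y)=0$ and $\mathcal F(\bar y)=E_\infty$.*

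*Proof.* On the intervals $J_n=[t_n,t_n+1]$ the function $r$ is uniformly bounded, and $\Delta_{J_n}\to0$. Choose $s_n\in J_n$ by Proposition 6. Along a subsequence, $y(s_n)\to y_*$ in $C^1$ and weakly in $X$.

We have $D\mathcal F(y(s_n))(y(s_n)-y_*)\to0$. In this expression, all terms not containing $\kappa$ tend to zero. Hence so does the remaining term, and the convergence is strong in $X$. Proposition 6 now gives $D\mathcal F(y_*)=0$ and $\mathcal F(y_*)=E_\infty$.

Pass to a further subsequence with $R(t_n)R(s_n)^T\to Q$. By (21), $u(t_n)-u(s_n)\to0$ in $H^1$ and $\Lambda(t_n)-\Lambda(s_n)\to0$. Therefore $QL=L$, and $y(t_n)\to\bar y:=Qy_*$ in $H^1$, hence in $C^1$. By invariance, $\bar y$ is critical with value $E_\infty$. Now apply (23). ∎

**Lemma 8.** *For fixed $L$ and $\ell$, the function $r$ is bounded on the critical points of $\mathcal F$ that satisfy $\max_i\ell_i\le\ell$ and, if $\mu=0$, have centre of mass $0$.*

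*Proof.* Take such a critical point $y$ with $r\ge4N\ell$, and write $\omega=\omega(y)$. Choose $k$ with $|q_k|=r$.

All terms on the right of (10) are nonnegative, and one of them is at least $c/r$. If $\mu>0$, take the term coupling body $k$ to the planet. If $\mu=0$, some $j$ has $q_j\cdot q_k\le0$, so $r\le|q_k-q_j|\le2r$; take the term of that pair. Since $f_i=m_i\,\omega\times(\omega\times q_i)$,
$$\frac cr\le\sum_im_i|\omega\times q_i|^2\le\|\omega\times y\|^2=\omega\cdot L\le|\omega||L|. \tag{24}$$

In particular $\omega\ne0$. Put $n=\omega/|\omega|$, so that $n\cdot f_i=0$ for all $i$. No plane orthogonal to $n$ can strictly separate the bodies and the planet, if present, into two nonempty groups. Otherwise the total force on a group not containing the planet would have a nonzero $n$-component.

The projection of all the masses on the $n$-axis is therefore an interval. It has length at most $2N\ell$ and contains $0$. Hence $|n\cdot q_k|\le r/2$, and
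$$|L|\ge n\cdot L=|\omega|\,\|n\times y\|^2\ge c|\omega|r^2 .$$
With (24), this gives $|L|^2\ge c'r$. ∎

**Proof of (a).** Suppose that $\liminf r<\infty$ and $\limsup r=\infty$. By continuity, every sufficiently large value of $r$ is attained along a sequence of times tending to infinity. Lemma 7 then gives critical points with arbitrarily large $r$, contradicting Lemma 8.

So either $r\to\infty$ or $r$ is bounded. In the bounded case, Lemma 7 gives precompactness and identifies the limit points. ∎

**Proof of (c).** Write $q=q_1$. The spin is bounded and $L$ is constant, so $h=q\times\dot q$ is bounded. Also $\ddot q=\mu K(q)+O(r^{-3})$. Therefore
$$\ddot r=\frac{|h|^2}{r^3}+\frac{q\cdot\ddot q}{r}=-\frac\mu{r^2}\big(1+O(r^{-1})\big).$$
Thus $r$ is eventually concave. Since $r\to\infty$, eventually $\dot r>0$, and $\dot r$ decreases to a limit $v\ge0$. Multiplying by $\dot r$ and integrating to infinity gives
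$$\dot r^2=v^2+\frac{2\mu}r+O(r^{-2}).$$
Hence $r\sim vt$ if $v>0$, and $r\sim(9\mu/2)^{1/3}t^{2/3}$ if $v=0$.

In both cases $|\frac d{dt}(q/r)|=|h|/r^2$ is integrable, so $q/r$ converges to a unit vector $n$. The transverse speed $|h|/r$ tends to zero, so $\dot q\to vn$. ∎

## 6. Proof of Theorem 2(b)

We use two classical results.

**Łojasiewicz's inequality** [11]. If $f$ is real analytic near $0\in\mathbb R^k$, there is $\theta\in(0,\frac12)$ such that $|f(a)-f(0)|^{1-\theta}\le C|\nabla f(a)|$ near $0$.

**Elliptic regularity** [1], needed only when $\kappa=0$. Suppose that the symmetric tensor $\mathbb A$ is $C^1$ on $\overline{\mathcal B}$, and that $\int(\mathbb A\nabla\phi:\nabla\phi+\lambda_0|\phi|^2)$ is coercive on $H^1$. Let $\mathbf n$ be the outer normal. Then
$$\phi\mapsto\big(-\operatorname{div}(\mathbb A\nabla\phi)+\lambda_0\phi,\ (\mathbb A\nabla\phi)\mathbf n\big)$$
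is an isomorphism from $W^{2,4}(\mathcal B)$ onto $L^4(\mathcal B)\times W^{3/4,4}(\partial\mathcal B)$.

The next lemma follows the finite-dimensional reduction of [4, 17]. We give the proof because we need a $C^1$ neighbourhood and the weak norm $X^*$.

**Lemma 9.** *Let $W$ be analytic. Let $y_*\in\mathcal A\cap X$ be a critical point of $\mathcal F$, elliptic if $\kappa=0$. There is $\theta\in(0,\frac12)$ such that*
$$|\mathcal F(y)-\mathcal F(y_*)|\le C\|D\mathcal F(y)\|_{X^*}^{1/(1-\theta)}$$
*whenever $y\in X$ is sufficiently close to $y_*$ in $C^1$ and $\|D\mathcal F(y)\|_{X^*}\le1$.*

*Proof.* Lemma 4 and interpolation, together with (4) if $\kappa=0$, give
$$D^2\mathcal F(y_*)[\phi,\phi]\ge c\|\phi\|_X^2-C_0\|\phi\|^2 .$$
The embedding $X\subset L^2$ is compact. So there is a finite-dimensional space $\mathcal N\subset C_c^\infty(\mathcal B;\mathbb R^3)$ whose orthogonal projection $\Pi$, with respect to $(\cdot,\cdot)$, satisfies $C_0\|\phi-\Pi\phi\|^2\le\frac c2\|\phi\|_X^2$. Define
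$$\mathcal G(y)=D\mathcal F(y)+C_0\big(\Pi(y-y_*),\cdot\big).$$
By Lemma 4, $D\mathcal G(y)$ is uniformly bounded and coercive on $X$ for all $y\in X$ in some $C^1$ ball about $y_*$.

We claim that $\mathcal G$ is a local analytic diffeomorphism at $y_*$ between suitable spaces $Z\subset X\cap C^1$ and $Z'\subset X^*$.

- If $\kappa>0$, take $Z=X$ and $Z'=X^*$. Analyticity follows from $H^3\subset C^1$ and Lemma 4. The derivative is invertible by the Lax–Milgram theorem.
- If $\kappa=0$, take $Z=W^{2,4}$ and $Z'=L^4(\mathcal B)\times W^{3/4,4}(\partial\mathcal B)$, viewed as body forces and tractions in $X^*$. The map $y\mapsto\partial_FW(x,\nabla y)$ is analytic into the Banach algebra $W^{1,4}\subset C^0$. With Lemma 4, this makes $\mathcal G$ analytic. Since $Z\subset C^1$ is compact, $D\mathcal G(y_*)$ is a compact perturbation of the elliptic isomorphism above, with $\mathbb A=\partial_F^2W(x,\nabla y_*)$. It is injective by coercivity, hence invertible.

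The analytic inverse function theorem proves the claim. It yields an analytic map $\gamma$ from a neighbourhood of $0$ in $\mathcal N$ to $Z$ such that
$$\gamma(0)=y_*,\qquad \mathcal G(\gamma(a))=C_0(a,\cdot).$$

Given $y$, put $a=\Pi(y-y_*)$ and $\eta=\|D\mathcal F(y)\|_{X^*}$. Then $\mathcal G(y)-\mathcal G(\gamma(a))=D\mathcal F(y)$. Coercivity along the segment from $\gamma(a)$ to $y$ gives $\|y-\gamma(a)\|_X\le C\eta$. Since $D^2\mathcal F$ is bounded on that segment,
$$\|D\mathcal F(\gamma(a))\|_{X^*}\le C\eta,\qquad |\mathcal F(y)-\mathcal F(\gamma(a))|\le C\eta^2 .$$
Łojasiewicz's inequality for $\mathcal F\circ\gamma$ gives $|\mathcal F(\gamma(a))-\mathcal F(y_*)|\le C\eta^{1/(1-\theta)}$. Adding the last two estimates proves the lemma. ∎

**Proof of (b).** The limit configurations form a compact subset of $C^1$. By Lemma 7 they are critical points with value $E_\infty$. Cover them by finitely many neighbourhoods from Lemma 9, and take the smallest $\theta$. For large $t$, the configuration $y(t)$ lies in one of these neighbourhoods.

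*Finite length.* Put $e_n=E(n)-E_\infty$ and $\Delta_n=\Delta_{[n,n+1]}$, so that $\Delta_n^2=e_n-e_{n+1}$. Choose $s_n\in[n,n+1]$ by Proposition 6. For large $n$, that proposition and Lemma 9 give
$$e_n\le\Delta_n^2+E(s_n)-E_\infty\le C\Delta_n^2+C\Delta_n^{1/(1-\theta)}.$$
Hence $e_n^{1-\theta}\le C\Delta_n$.

If some $e_n$ vanishes, all later $e_k$ and $\Delta_k$ vanish. Otherwise, concavity and convexity respectively give
$$e_n^\theta-e_{n+1}^\theta\ge\theta e_n^{\theta-1}\Delta_n^2\ge c\Delta_n,$$
$$e_{n+1}^{2\theta-1}-e_n^{2\theta-1}\ge(1-2\theta)e_n^{2\theta-2}\Delta_n^2\ge c .$$
In either case, $e_n=O(n^{-1/(1-2\theta)})$ and $\sum_{k\ge n}\Delta_k\le Ce_n^\theta$ for large $n$. Set $\beta=\theta/(1-2\theta)$. By (21),
$$\int_t^\infty\varepsilon=O(t^{-\beta}),\qquad E(t)-E_\infty=O(t^{-2\beta}). \tag{25}$$
In particular $\int_0^\infty\|\dot{\mathsf C}\|_{L^2}\,dt<\infty$.

*The limiting orbit.* By (21) and (25), $u(t)\to u_*$ in $H^1$ and $\Lambda(t)\to\Lambda_*$, both at rate $O(t^{-\beta})$. Let $R_*$ be a limit point of $R(t)$, and put $y_*=R_*u_*$ and $\omega=\omega(y_*)$. By Lemma 7, $y_*$ is critical with value $E_\infty$. Also $R_*\Lambda_*=L$, so
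$$|R(t)R_*^TL-L|=|\Lambda_*-\Lambda(t)|=O(t^{-\beta}).$$

If $L\ne0$, it follows that $R(t)R_*^T$ is within $O(t^{-\beta})$ of a rotation about $L$. Since $\omega$ is a nonzero multiple of $L$, that rotation has the form $e^{\tau(t)\hat\omega}$.

If $L=0$, then $\omega(y)\equiv0$, and (22) gives $|\dot R|\le C\varepsilon$. So $R(t)R_*^T=I+O(t^{-\beta})$.

In both cases $\|y(t)-e^{\tau(t)\hat\omega}y_*\|_{H^1}=O(t^{-\beta})$ for a suitable $\tau(t)$. Apply (23) with $\bar y=e^{\tau(t)\hat\omega}y_*$, and use (25). This proves (2). ∎

## 7. Proof of Theorem 1 and Corollary 3

Now $\kappa>0$, so $X=H^3\subset C^{1,1/2}$.

**The linear problem.** Fix initial data $(y_0,v_0)$. By (5), the form $b_0(v,\phi)=b(y_0;v,\phi)+(v,\phi)$ is coercive on $H^1$. Consider
$$\frac d{dt}(\dot y,\phi)+\langle y,\phi\rangle_X+b_0(\dot y,\phi)=h(t)\phi\qquad(\phi\in X). \tag{26}$$
The associated first-order operator on $X\times L^2$ is dissipative. It is maximal by the Lax–Milgram theorem, applied to the form $(v,\phi)+\langle v,\phi\rangle_X+b_0(v,\phi)$ on $X$. By the Lumer–Phillips theorem [6], it generates a contraction semigroup.

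Put
$$\|y\|_T=\sup_{[0,T]}\|y\|_X+\sup_{[0,T]}\|\dot y\|+\|\dot y\|_{L^2(0,T;H^1)} .$$
For data in the domain of the generator and $h\in C^1([0,T];L^2)$, testing with $\dot y$ gives
$$\|y\|_T\le C\big(\|y(0)\|_X+\|\dot y(0)\|+\|h\|_{L^2(0,T;(H^1)^*)}\big), \tag{27}$$
with $C$ independent of $T$. By density, (26) is solvable for all data for which the right side is finite. The solution satisfies (27) and $(y,\dot y)\in C([0,T];X\times L^2)$. It is unique by the mollification argument used for (7).

**Local existence and uniqueness.** Equation (1) is (26) with
$$h=h[y]:=\langle y,\cdot\rangle_{H^1}+(\dot y,\cdot)-DU_0(y)+b(y_0;\dot y,\cdot)-b(y;\dot y,\cdot).$$
If $w(0)=0$, Sobolev embedding and interpolation give, for $t\le T$,
$$\|w(t)\|_{C^1}\le C\|w(t)\|_{H^{11/4}}\le C\|w(t)\|_{H^1}^{1/8}\|w(t)\|_{H^3}^{7/8}\le CT^{1/16}\|w\|_T .$$
Thus, for small $T$, paths with $y(0)=y_0$ and $\|y\|_T\le M$ stay in a small $C^1$ ball about $y_0$ inside $\mathcal A$. For two such paths, Lemma 4 and the smoothness of $\mathbb D$ give
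$$\|h[y]\|_{L^2((H^1)^*)}\le C_MT^{1/16},\qquad \|h[y]-h[\tilde y]\|_{L^2((H^1)^*)}\le C_MT^{1/16}\|y-\tilde y\|_T .$$

Choose $M$ large and then $T$ small. By (27), the contraction principle gives a solution. Any two solutions lie in such a ball for some $M$, so uniqueness follows as well. The existence time is uniform when $(y_0,v_0)$ is bounded in $X\times L^2$ and $y_0$ ranges over a compact subset of $\mathcal A$.

**A priori bounds.** Every $y\in\mathcal A$ is injective, so its spatial mass density has squared $L^2$ norm $\int\rho^2/\det\nabla y$. The function $1/|w|$ is locally square integrable in $\mathbb R^3$. Hence
$$\sup_{w\in\mathbb R^3}\int\frac{\rho}{|y-w|}\le C+C\Big(\int\frac1{\det\nabla y}\Big)^{1/2}.$$
By (3), both gravitational terms can be absorbed, and
$$U(y)\ge c\|\nabla y\|_{H^2}^2+c\int(\det\nabla y)^{-6}-C. \tag{28}$$
By (7) and (28), along every solution $\dot y$ is bounded in $L^2$, $\nabla y$ is bounded in $H^2\subset C^{0,1/2}$, and $\int(\det\nabla y)^{-6}$ is bounded.

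The lower bound on the determinant follows by the argument of [9]. If $\det\nabla y(x_0)=\eta$, then
$$\int(\det\nabla y)^{-6}\ge\int_{\mathcal B}\big(\eta+C|x-x_0|^{1/2}\big)^{-6}dx .$$
The right side tends to infinity as $\eta\to0$, uniformly in $x_0\in\overline{\mathcal B}$.

**End of the proof of Theorem 1.** Suppose that there is no collision. On bounded time intervals, $(y,\dot y)$ is then bounded in $X\times L^2$, and $y$ stays in a compact subset of $\mathcal A$. The uniform local existence time gives $T=\infty$. The Hölder bound makes $\{\nabla y(t)\}$ precompact in $C^0$, so the solution is regular. By Theorem 2(a) and (b), it escapes or synchronizes. These alternatives are mutually exclusive. ∎

**Proof of Corollary 3.** Write $U_1=U+\mu\int\rho/|y|$. Then $U_1\ge U$, and $U_1$ is invariant under translations. Estimate (28) holds with constants independent of $\lambda\ge0$, and with the extra term $\lambda\int|\mathsf C-I|^2$ on the right. Also $E_0\le U_1(\mathrm{id})$, and $U_1(\mathrm{id})$ does not depend on $\lambda$.

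Hence $E_0$ and $\ell$ are finite. On $\{U\le E_0+1\}$, the gradients $\nabla y$ are bounded in $H^2$ uniformly in $\lambda$, and $\int|\mathsf C-I|^2\le C/\lambda$.

For large $\lambda$, all these configurations satisfy
$$|y(x)-y(x')|\ge\tfrac12|x-x'|. \tag{29}$$
Otherwise, take counterexamples with $\lambda\to\infty$. After translation, a subsequence converges in $C^1$ to a map whose gradient lies in $SO(3)$. By Liouville's rigidity theorem this map is a rigid motion, a contradiction.

Now consider a solution as in the corollary. When $r>\ell$, (8) gives
$$E_0>E(0)\ge\mathcal F(y(t))\ge E_0+\frac{|L|^2}{2m(r+\ell)^2}-\frac{\mu m}{r-\ell}.$$
The last expression exceeds $E_0$ at $r=2\ell$, and tends to $E_0$ as $r\to\infty$. So $r(t)$ stays above $2\ell$ and is bounded. Together with (29), this excludes collision and escape. By Theorem 1 the solution synchronizes.

The three conditions on the data are open. To satisfy them, take $s>\max(18\ell,\mu m/4)$. Choose a configuration with $U_1<E_0+\mu m/(4s)$, and translate its barycentre to distance $s$ from the planet. Give it a constant velocity of size $\sqrt{\mu/s}$ orthogonal to $q_1$. Then $|L|^2=\mu m^2s>18\mu m^2\ell$, and
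$$E<E_0+\frac{3\mu m}{4s}-\frac{\mu m}{s+\ell}<E_0 .\qquad∎$$
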